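\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\mo}{\mathcal O}
\newcommand{\W}{\mathcal W}
\newcommand{\mb}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Propagation of chaos with sharp sensing zones]{A short proof of propagation of chaos for reflected particles with sharp sensing zones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ diffusing particles that are reflected at the boundary of a convex domain and interact through a discontinuous sensing zone. We give a short proof of the quantitative propagation of chaos theorem of Choi and Salem [Math. Models Methods Appl. Sci., 28, (2018), 223--258]. The distance between the particles and their mean-field copies is compared with a deterministic exponential barrier. Crossing the barrier forces an average of bounded independent variables to deviate from its mean, and Hoeffding's inequality concludes. The argument needs no uniform law of large numbers and no regularization of the indicator function. It also improves the coupling error to $\sqrt{(\log N)/N}$.
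\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An animal in a group, or a pedestrian in a crowd, reacts only to the neighbors it can perceive. Models of collective behavior express this by cutting off the interaction outside a sensing zone, such as a ball or a cone of vision, which makes the interaction discontinuous. Let $\mo\subset\R^d$ be bounded, open and convex, and let $\sigma>0$. We study the stochastic integral equations (SIEs)
\begin{equation}\label{particles}
\left\{\begin{aligned}
X^i_t&=X^i_0+\int_0^tV[\mu^N_s](X^i_s)\,ds+\sqrt{2\sigma}\,B^i_t-k^i_t\in\overline\mo,\qquad i=1,\dots,N,\\
k^i_t&=\int_0^t n(X^i_s)\,\mb_{\pa\mo}(X^i_s)\,d|k^i|_s,\qquad \mu^N_t:=\frac1N\sum_{i=1}^N\delta_{X^i_t}.
\end{aligned}\right.
\end{equation}
Here the $B^i$ are independent Brownian motions, $k^i$ is continuous with finite variation $|k^i|$, and $n$ is an outward unit normal (at a corner, any unit vector of the normal cone). The velocity field is
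\[
V[\mu](x):=\int b(x,y)\,\mu(dy),\qquad b(x,y):=\nabla\varphi(x-y)\,\mb_{K(w(x))}(y-x),
\]
where $w:\R^d\to\R^d$ is an orientation field and $K(w(x))$ is the zone perceived from $x$. The limit as $N\to\infty$ is the aggregation equation with no-flux boundary condition
\begin{equation}\label{pde}
\pa_t\rho+\nabla\cdot(\rho V[\rho])=\sigma\Delta\rho\quad\text{in }\mo,\qquad
(\sigma\nabla\rho-\rho V[\rho])\cdot n=0\quad\text{on }\pa\mo .
\end{equation}

For Lipschitz kernels this limit is due to Sznitman \cite{Sz}. Sharp zones were treated for deterministic second order models by Carrillo, Choi, Hauray and Salem \cite{CCHS}, and for \eqref{particles} by Choi and Salem \cite{CS}; see also \cite{CS2}. For nondegenerate noise and no boundary, general bounded kernels can be handled by Girsanov's theorem and relative entropy \cite{La,Ja}, with constants that blow up as $\sigma\to0$.

The proof in \cite{CS} follows Sznitman in comparing $X^i$ with the solution of
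\begin{equation}\label{copies}
Y^i_t=X^i_0+\int_0^tV[\rho_s](Y^i_s)\,ds+\sqrt{2\sigma}\,B^i_t-\tilde k^i_t\in\overline\mo,\qquad
\tilde k^i_t=\int_0^t n(Y^i_s)\,\mb_{\pa\mo}(Y^i_s)\,d|\tilde k^i|_s .
\end{equation}
To close a Gronwall inequality for $D_t:=\max_i|X^i_t-Y^i_t|$, it counts the points $Y^j_t$ in a layer of width proportional to $D_t$ around the edge of a sensing zone. This width is random and depends on the points being counted. A law of large numbers uniform over all widths is therefore required, and it is obtained by Poissonization and a martingale indexed by the width. A second law of large numbers is proved by a combinatorial expansion.

The purpose of this paper is to remove these steps. We prescribe the width in advance, as $r(t)=\delta e^{Lt}$, and look only at the first time $D_t$ reaches $r(t)$. The layers are then deterministic, and one application of Hoeffding's inequality controls all the errors. Varying $\delta$ gives the tail of $\sup_tD_t$, and hence its mean.

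Controlling the maximal distance only until it reaches a fixed threshold is an idea of Boers and Pickl \cite{BP} and of Lazarovici and Pickl \cite{LP}, who use an exponentially weighted auxiliary process for forces with an $N$-dependent cut-off. The closest work in that line is by Chen, Nikolaev and Pr\"omel \cite{CNP}, on mollified bounded kernels. Our observation is that for sharp zones the idea applies to the unmollified kernel at every threshold, and reduces to a few lines.

Throughout, $\W_p$ is the Wasserstein distance of order $p$, and $\|\cdot\|_p$ is the $L^p$ norm on the probability space. For a closed set $A$ we write $A^{\e,+}:=\{z:\dist(z,A)\le\e\}$, and $|A|$ for its Lebesgue measure. Densities are identified with measures and extended by zero outside $\mo$.

In the rest of this section we state the result and prove the one geometric estimate we need. Section \ref{sec:sie} sets up the coupling, and Section \ref{sec:chaos} proves the theorem. The appendices contain two facts about linear Fokker--Planck equations. No result of \cite{CS} is used in the proofs.

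\subsection{Main result}
We work under the hypotheses of \cite{CS}. The field $w$ is Lipschitz, $M:=\|\nabla\varphi\|_{L^\infty}+\|\nabla\varphi\|_{Lip}$ is finite, and the sets $K(a)$, $a\in\R^d$, satisfy the following.
\begin{itemize}
\item[\bf(H1)] They are non-empty, compact, and contained in a common compact set.
\item[\bf(H2)] There are closed sets $\Theta(a)$ and a constant $C_0$ such that, for all $a,a'\in\R^d$,
\begin{itemize}
\item[(i)] $\pa K(a)\subseteq\Theta(a)$;
\item[(ii)] $|\Theta(a)^{\e,+}|\le C_0\e$ for $0<\e<1$;
\item[(iii)] $K(a)\,\triangle\,K(a')\subseteq\Theta(a)^{C_0|a-a'|,+}$;
\item[(iv)] $\Theta(a)\subseteq\Theta(a')^{C_0|a-a'|,+}$.
\end{itemize}
\end{itemize}
As is implicit in \eqref{particles}, the kernel $b$ is Borel.

\begin{definition}\label{def:sol}
A bounded weak solution of \eqref{pde} is a weakly continuous family $(\rho_t)_{0\le t\le T}$ of probability densities on $\mo$ such that $R:=\sup_{t\le T}\|\rho_t\|_{L^\infty}<\infty$ and
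\begin{equation}\label{weak}
\int_\mo\phi\,\rho_t-\int_\mo\phi\,\rho_0=\int_0^t\!\!\int_\mo\big(\sigma\Delta\phi+V[\rho_s]\cdot\nabla\phi\big)\rho_s\,dx\,ds
\end{equation}
for all $t\le T$ and all $\phi\in H^1(\mo)$ with $\Delta\phi\in L^2(\mo)$ and $\nabla\phi\cdot n=0$ in the weak sense.
\end{definition}

We shall use \eqref{weak} only for eigenfunctions of the Neumann Laplacian. These are smooth in $\mo$, and smooth up to the boundary when $\pa\mo$ is smooth. Set
\[
\kappa:=2+C_0\|w\|_{Lip},\qquad L:=M\big(2+\kappa(1+C_0R)\big),
\]
\[
\alpha_{p,d}(N):=\begin{cases}
N^{-1/(2p)}&\text{if }2p>d,\\
N^{-1/(2p)}\log(1+N)^{1/p}&\text{if }2p=d,\\
N^{-1/d}&\text{if }2p<d.
\end{cases}
\]

\begin{theorem}\label{main}
Let $\rho$ be a bounded weak solution of \eqref{pde} on $[0,T]$. Let $(X^i)_{i\le N}$ be any weak solution of \eqref{particles} whose initial positions are independent with law $\rho_0$, and let $(Y^i)_{i\le N}$ solve \eqref{copies}. Then, for all integers $N,m\ge1$,
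\begin{equation}\label{est1}
\E\Big[\sup_{t\le T}\max_{i\le N}|X^i_t-Y^i_t|\Big]\le C_1\sqrt m\,N^{-\frac12+\frac1{2m}},\qquad C_1:=8(d+1)MTe^{LT}.
\end{equation}
Moreover, for every $p\in[1,\infty)$,
\begin{equation}\label{est2}
\sup_{t\le T}\E\big[\W_p(\mu^N_t,\rho_t)\big]\le C_1\sqrt m\,N^{-\frac12+\frac1{2m}}+C_{p,d}\diam(\mo)\,\alpha_{p,d}(N),
\end{equation}
where $C_{p,d}$ depends only on $p$ and $d$.
\end{theorem}

\begin{remark}
The main theorem of Choi and Salem \cite[Theorem 1.3]{CS} bounds the left side of \eqref{est2}, for $N\ge(2m)^2$ and $q>p$ outside an exceptional value, by
\[
C\,c_m\,N^{-\frac12+\frac1{2m}}+C\big(\alpha_{p,d}(N)+N^{-\frac{q-p}{qp}}\big),\qquad\text{with } c_m\ge\sqrt{8m}+8e^{2m}.
\]
(The second $C$ is omitted in their statement but present in their proof.) Thus \eqref{est2} contains that theorem. For $N\ge2$, the choice $m=\lceil\log N\rceil$ turns the right side of \eqref{est1} into $C\sqrt{(\log N)/N}$. This is absorbed by $\alpha_{p,d}(N)$ unless $p=d=1$.
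\end{remark}

\begin{remark}
As in the proof in \cite{CS}, the constant depends on $\sigma$ and $\rho$ only through the bound on the density. Appendix \ref{app:bound} shows that $R\le2\|\rho_0\|_{L^\infty}\exp(C_\mo M^2T/\sigma)$. So, once the model $(\mo,K,\sigma)$ is fixed, $C_1$ depends only on $\|\rho_0\|_{L^\infty}$, $\|w\|_{Lip}$, $M$ and $T$. A bound on $R$ must in general involve $\sigma$, since an outward drift creates a boundary layer.
\end{remark}

\begin{remark}
Theorem \ref{main} concerns given solutions. For their existence we refer to \cite[Theorems 1.1 and 1.2]{CS}. Uniqueness of bounded weak solutions follows from \eqref{est2}, since two solutions with the same initial data are limits of the same empirical measures.
\end{remark}

\subsection{Examples of sensitivity sets}
The hypotheses hold for a closed ball whose radius is a bounded Lipschitz function of $a$, with $\Theta=\pa K$. They also cover the vision cones of \cite[Section 1.2]{CS} and \cite[Section 5]{CCHS}. For cones with a varying aperture, $\Theta$ may have to be larger than $\pa K$.

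\subsection{Weak-strong Lipschitz estimate}
For $r>0$ and $x,y\in\R^d$, define
\[
g_r(x,y):=2Mr+M\,\mb_{\{\dist(y-x,\,\Theta(w(x)))\le\kappa r\}} .
\]
The distance in this formula is continuous in $(x,y)$ by {\bf(H2)}(iv), so $g$ is Borel in $(r,x,y)$. The next lemma says that $g_r$ bounds the oscillation of $b$ at scale $r$ and has mean $O(r)$. It is a form of the rope argument of \cite{Ha,CCHS}.

\begin{lemma}\label{lem:osc}
If $|x'-x|\le r$ and $|y'-y|\le r$, then
\begin{equation}\label{osc}
|b(x',y')-b(x,y)|\le g_r(x,y).
\end{equation}
Moreover, for all $x\in\R^d$ and $t\le T$,
\begin{equation}\label{mean}
\int g_r(x,y)\,\rho_t(dy)\le Lr .
\end{equation}
\end{lemma}

\begin{proof}
Put $z=y-x$, $z'=y'-x'$, $a=w(x)$ and $a'=w(x')$. Since $|z-z'|\le2r$,
\[
|b(x',y')-b(x,y)|\le 2Mr+M\,|\mb_{K(a')}(z')-\mb_{K(a)}(z)| .
\]
Suppose that the two indicators differ. Then either $\mb_{K(a)}(z')\ne\mb_{K(a)}(z)$, and the segment $[z,z']$ meets $\pa K(a)\subseteq\Theta(a)$; or $z'\in K(a)\triangle K(a')$, and $z'$ is within $C_0\|w\|_{Lip}\,r$ of $\Theta(a)$. In both cases $\dist(z,\Theta(a))\le\kappa r$, which proves \eqref{osc}.

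The set $x+\Theta(a)^{\kappa r,+}$ has $\rho_t$-measure at most $C_0R\kappa r$ if $\kappa r<1$, and at most $1\le\kappa r$ otherwise. This proves \eqref{mean}.
\end{proof}

\section{The mean-field SIEs and the coupling}\label{sec:sie}

Taking $y'=y$ in Lemma \ref{lem:osc} and integrating shows that $V[\rho_t]$ is $L$-Lipschitz on $\R^d$. It is bounded by $M$. It is also continuous in $t$, because a weakly continuous family of uniformly bounded densities is weak-$*$ continuous in $L^\infty$.

Since $\rho$ is given, \eqref{copies} is therefore an ordinary reflected equation with a bounded Lipschitz drift in a bounded convex domain. By Tanaka's theorem \cite[Theorem 4.1]{Ta}, such an equation has a unique strong solution. Each $Y^i$ is thus the same measurable function of $(X^i_0,B^i)$, and the $Y^i$ are independent and identically distributed. The law of $Y^i_t$ is $\rho_t$. This is the usual correspondence between a diffusion and its linear Fokker--Planck equation; as $\mo$ may have corners, we prove it in Appendix \ref{app:rep}. We set $\rho^N_t:=\frac1N\sum_i\delta_{Y^i_t}$.

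The difference $Z=X^i-Y^i$ starts from $0$ and has finite variation, because the noises cancel. By convexity, $(x-y)\cdot n(x)\ge0$ for $x\in\pa\mo$ and $y\in\overline\mo$, so $Z\cdot(dk^i-d\tilde k^i)\ge0$. Applying the chain rule to $(|Z|^2+\e)^{1/2}$ and letting $\e\to0$, we obtain
\begin{equation}\label{path}
|X^i_t-Y^i_t|\le\int_0^t\big|V[\mu^N_s](X^i_s)-V[\rho_s](Y^i_s)\big|\,ds .
\end{equation}

\section{Propagation of chaos}\label{sec:chaos}

\subsection{A law of large numbers}
We recall Hoeffding's inequality \cite[Theorem 2]{Ho}. If $U$ is a sum of at most $N$ independent centered variables, each with values in an interval of length $2M$, then $\IP(|U|\ge Nu)\le2e^{-Nu^2/(2M^2)}$ for all $u>0$. Integrating against $2mu^{2m-1}du$ gives
\begin{equation}\label{hoeff}
\E\big[|U/N|^{2m}\big]\le2\,m!\,(2M^2/N)^m\le(4mM^2/N)^m .
\end{equation}

\begin{lemma}\label{lem:lln}
Let $h:\R^d\times\R^d\to\R$ be Borel with values in an interval of length $2M$. For every $i\le N$ and $s\le T$,
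\[
\Big\|\int h(Y^i_s,y)\,(\rho^N_s-\rho_s)(dy)\Big\|_{2m}\le4M\sqrt{m/N}.
\]
\end{lemma}

\begin{proof}
The integral is the average over $j$ of $h(Y^i_s,Y^j_s)-\int h(Y^i_s,y)\rho_s(dy)$. Given $Y^i_s$, the terms with $j\ne i$ are independent and centered, so by \eqref{hoeff} they contribute at most $2M\sqrt{m/N}$. The term $j=i$ contributes at most $2M/N$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Recall that $D_t=\max_i|X^i_t-Y^i_t|$. Fix $\delta>0$, let $r(s):=\delta e^{Ls}$, and define
\[
\xi^i_s:=\Big|\int b(Y^i_s,y)\,(\rho^N_s-\rho_s)(dy)\Big|+\Big|\int g_{r(s)}(Y^i_s,y)\,(\rho^N_s-\rho_s)(dy)\Big|,\qquad
H_\delta:=\max_{i\le N}\int_0^T\xi^i_s\,ds .
\]

$\bullet$ {\bf Step A} ({\it The barrier}): We claim that
\begin{equation}\label{barrier}
\sup_{t\le T}D_t\ge\delta e^{LT}\quad\Longrightarrow\quad H_\delta\ge\delta .
\end{equation}
Indeed, $D$ is continuous and $D_0=0$, so on the event on the left there is a first time $\tau\le T$ with $D_\tau=r(\tau)$. For $s\le\tau$, every $X^j_s$ is within $r(s)$ of $Y^j_s$. Hence \eqref{osc} and then \eqref{mean} give, for every $i$,
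\begin{align*}
\big|V[\mu^N_s](X^i_s)-V[\rho_s](Y^i_s)\big|
&\le\int g_{r(s)}(Y^i_s,y)\,\rho^N_s(dy)+\Big|\int b(Y^i_s,y)\,(\rho^N_s-\rho_s)(dy)\Big|\\
&\le Lr(s)+\xi^i_s .
\end{align*}
Since $Lr=r'$, inequality \eqref{path} yields $r(\tau)=D_\tau\le r(\tau)-\delta+H_\delta$. This proves \eqref{barrier}.

$\bullet$ {\bf Step B} ({\it Integration over the barriers}): The radius $r(s)$ is deterministic, so Lemma \ref{lem:lln} applies to $g_{r(s)}$, as well as to the $d$ coordinates of $b$. Thus $\|\xi^i_s\|_{2m}\le4(d+1)M\sqrt{m/N}$. Bounding a maximum of $2m$-th powers by their sum and using Minkowski's inequality, we find
\[
\|H_\delta\|_2\le\|H_\delta\|_{2m}\le4(d+1)MT\sqrt m\,N^{-\frac12+\frac1{2m}}=:\eta ,
\]
and $\eta$ does not depend on $\delta$. By \eqref{barrier} and Chebyshev's inequality,
\[
\E\Big[\sup_{t\le T}D_t\Big]=e^{LT}\int_0^\infty\IP\Big(\sup_{t\le T}D_t\ge\delta e^{LT}\Big)d\delta
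\le e^{LT}\int_0^\infty\min\Big\{1,\frac{\eta^2}{\delta^2}\Big\}d\delta=2e^{LT}\eta .
\]
This is \eqref{est1}.

$\bullet$ {\bf Step C} ({\it The empirical measure}): Matching $X^i_t$ with $Y^i_t$ gives
\[
\W_p(\mu^N_t,\rho_t)\le D_t+\W_p(\rho^N_t,\rho_t).
\]
The last term involves only independent samples, and we bound it as in \cite{CS}. The theorem of Fournier and Guillin \cite[Theorem 1]{FG}, with moment of order $3p$, states that the empirical measure $\nu^N$ of $N$ independent samples from a law $\nu$ on $\R^d$ satisfies
\[
\E\big[\W_p^p(\nu^N,\nu)\big]\le C(p,d)\Big(\int|x|^{3p}\nu(dx)\Big)^{1/3}\big(\alpha_{p,d}(N)^p+N^{-2/3}\big).
\]
Place the origin in $\mo$ and note that $N^{-2/3}\le2\alpha_{p,d}(N)^p$. Jensen's inequality then gives $\E[\W_p(\rho^N_t,\rho_t)]\le C_{p,d}\diam(\mo)\,\alpha_{p,d}(N)$, and \eqref{est2} follows. \qed

\appendix

\section{The law of the reflected diffusion}\label{app:rep}

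This appendix uses only that $v_s:=V[\rho_s]$ is bounded, continuous, and $L$-Lipschitz in space. It is not needed if $\rho$ is given as the law of the nonlinear process, as is the solution constructed in \cite{CS}. The argument is the classical combination of penalization and duality. Let $(e_j)_{j\ge0}$ be an orthonormal basis of $L^2(\mo)$ of Neumann eigenfunctions, with $-\Delta e_j=\lambda_je_j$. By \eqref{weak}, the coefficients $\hat\rho_j(s):=\int_\mo e_j\rho_s$ satisfy
\begin{equation}\label{forward}
\hat\rho_j'=-\sigma\lambda_j\hat\rho_j+\int_\mo\rho_s\,v_s\cdot\nabla e_j .
\end{equation}

\begin{lemma}
For every $t\le T$, the law of $Y^i_t$ is $\rho_t$.
\end{lemma}

\begin{proof}
Fix $f\in C_c^\infty(\R^d)$. For $s\le t$, let $u_s(x)$ be the expectation of $f$ at time $t$ for the reflected diffusion with drift $v$ started from $x\in\overline\mo$ at time $s$. Since $\E[f(Y^i_t)]=\int_\mo u_0\rho_0$, we must show that $\int_\mo u_0\rho_0=\int_\mo f\rho_t$.

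{\bf Step A} ({\it The backward equation}): Let $\Pi$ be the projection onto $\overline\mo$. Define $u^\e$ like $u$, but for the unreflected diffusion in $\R^d$ with drift
\[
v^\e_s(x):=v_s(x)-\e^{-1}(x-\Pi x).
\]
For a convex domain, Lipschitz coefficients and a starting point in $\overline\mo$, this penalized diffusion converges to the reflected one in $L^1$, uniformly on bounded time intervals \cite[Theorem 4.1]{Sl}. Hence $u^\e\to u$ pointwise on $[0,t]\times\overline\mo$.

The map $x\mapsto x-\Pi x$ is monotone, so the distance between two penalized trajectories with the same noise grows at most by the factor $e^{LT}$. Thus $|\nabla u^\e|\le e^{LT}\|\nabla f\|_{L^\infty}$. It follows that $u$ is Lipschitz in $x$ and that $\nabla u^\e\to\nabla u$ weak-$*$ in $L^\infty((0,t)\times\mo)$.

The Kolmogorov equation $\pa_su^\e+\sigma\Delta u^\e+v^\e\cdot\nabla u^\e=0$ holds in the sense of distributions on $(0,t)\times\R^d$. (This is classical for smooth drifts, and mollifying $v^\e$ preserves the gradient bound.) Test it against $\psi\gamma_\e$, where $\psi\in C_c^\infty(\R^d)$ and
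\[
\gamma_\e(x):=\exp\big(-|x-\Pi x|^2/(2\sigma\e)\big).
\]
Since $\sigma\nabla\gamma_\e=-\e^{-1}(x-\Pi x)\gamma_\e$, the penalty cancels:
\[
\int_{\R^d}(f-u^\e_s)\,\psi\gamma_\e=\int_s^t\!\!\int_{\R^d}(\sigma\nabla\psi-\psi v_\theta)\cdot\nabla u^\e_\theta\,\gamma_\e\,dx\,d\theta .
\]
As $\e\to0$, $\gamma_\e\to\mb_{\overline\mo}$ boundedly. We obtain the same identity for $u$, with integrals over $\mo$ and no weight. By density it holds for all $\psi\in H^1(\mo)$. Choosing $\psi=e_j$, we see that $\hat u_j(s):=\int_\mo e_ju_s$ satisfies
\begin{equation}\label{backward}
\hat u_j'=\sigma\lambda_j\hat u_j-\int_\mo e_j\,v_s\cdot\nabla u_s .
\end{equation}

{\bf Step B} ({\it Duality}): Let $S_J$ be the orthogonal projection onto the span of $e_0,\dots,e_J$. Integrate $(\hat\rho_j\hat u_j)'$ using \eqref{forward} and \eqref{backward}, and sum over $j\le J$. The terms with $\lambda_j$ cancel, and
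\[
\int_\mo(S_Jf)\,\rho_t-\int_\mo(S_Ju_0)\,\rho_0=\int_0^t\!\!\int_\mo\Big(\rho_s\,v_s\cdot\nabla S_Ju_s-(S_J\rho_s)\,v_s\cdot\nabla u_s\Big)dx\,ds .
\]
The $S_J$ are contractions that converge strongly to the identity, both in $L^2(\mo)$ and in $H^1(\mo)$. By dominated convergence the right side tends to $0$, which proves the lemma.
\end{proof}

\section{A bound on the density}\label{app:bound}

The following standard estimate serves only to express $C_1$ in terms of the data.

\begin{lemma}
Every bounded weak solution satisfies $R\le2\|\rho_0\|_{L^\infty}\exp(C_\mo M^2T/\sigma)$, where $C_\mo$ depends only on $\mo$.
\end{lemma}

\begin{proof}
Let $P_t$ be the Neumann heat semigroup and $p_t$ its kernel. On a bounded convex domain,
\[
|\nabla_xp_t(x,y)|\le Ct^{-(d+1)/2}e^{-c|x-y|^2/t},
\]
with $C,c>0$ depending only on $\mo$ \cite{WY}. Hence $\|\nabla P_tf\|_{L^1}\le C't^{-1/2}\|f\|_{L^1}$. Solving \eqref{forward} gives
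\[
\int_\mo f\rho_t=\int_\mo(P_{\sigma t}f)\,\rho_0+\int_0^t\!\!\int_\mo\rho_s\,v_s\cdot\nabla P_{\sigma(t-s)}f\,dx\,ds
\]
for $f=e_j$. This extends to all $f\in L^2(\mo)$ because $\|\nabla P_tf\|_{L^2}\le t^{-1/2}\|f\|_{L^2}$. Take the supremum over such $f$ with $\|f\|_{L^1}\le1$. For $\lambda>0$, the finite quantity $A:=\sup_{t\le T}e^{-\lambda t}\|\rho_t\|_{L^\infty}$ then satisfies
\[
A\le\|\rho_0\|_{L^\infty}+C'M\sqrt{\pi/(\sigma\lambda)}\,A .
\]
The choice $\lambda=4\pi(C'M)^2/\sigma$ gives $A\le2\|\rho_0\|_{L^\infty}$.
\end{proof}

\end{document}
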